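\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\slope}{slope}

\title{A modular obstruction to semiprojective approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blackadar asked whether every separable $C^*$-algebra is an inductive limit of semiprojective $C^*$-algebras. We show that the answer is negative once the approximation has to respect a single circle symmetry: there is a circle action on a separable unital $C^*$-algebra that is not an inductive limit of circle actions on semiprojective, or even weakly semiprojective, $C^*$-algebras.

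We also answer the equivariant form of the question negatively for every infinite compact Lie group, for every infinite finitely generated group, and for flows. The obstruction comes from Tomita--Takesaki theory. The question without a group action remains open.
\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\thetheorem}{\Alph{theorem}}

A separable $C^*$-algebra $S$ is \emph{semiprojective} if, whenever $J_1 \subseteq J_2 \subseteq \cdots$ are ideals in a $C^*$-algebra $C$ and $J$ is the closure of their union, each $^*$-homomorphism $S \to C/J$ lifts to $C/J_n$ for some $n$. Such algebras take the place of polyhedra in noncommutative topology.

Classical shape theory rests on the fact that every compact metric space is an inverse limit of finite polyhedra. In \cite{Blackadar85}, Blackadar asked if every separable $C^*$-algebra is likewise an inductive limit of semiprojective $C^*$-algebras; see \cite{STW} for a recent account. The class of such limits contains the AF algebras and the Kirchberg algebras in the UCT class \cite{Enders}, and Thiel showed that it is closed under shape equivalence \cite{Thiel}.

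Blackadar did prove that every separable $C^*$-algebra is the limit of a system with semiprojective \emph{connecting maps}. As Carri\'on and Schafhauser point out in \cite{CS}, this makes obstructions hard to find, since arguments that use a semiprojective algebra can usually be run with semiprojective maps instead. They put forward their asymptotic homotopy lifting property as a candidate.

This paper exploits a different feature of semiprojective algebras. Such an algebra can absorb an error of a fixed size arbitrarily many times in succession, whereas an argument with semiprojective maps moves one step along the inductive system each time it corrects an error. One circle symmetry turns out to be enough to make this difference visible.

\begin{theorem}\label{thm:A}
There is a separable unital $C^*$-algebra $A$ such that $A \otimes C(\T)$, with $\T$ acting by rotation on the second factor, is not an equivariant inductive limit of circle actions on weakly semiprojective $C^*$-algebras.
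\end{theorem}

Weak semiprojectivity is meant here in the ordinary sense, with no equivariance required of the lifts. So Blackadar's question cannot be answered positively by any construction that carries circle actions along, for instance one that replaces homogeneous relations by homogeneous relations.

Equivariant semiprojectivity was introduced by Phillips for compact groups \cite{Phillips} and extended to locally compact groups by Phillips, S{\o}rensen, and Thiel \cite{PST}. The latter paper shows, extending an observation of Blackadar, that the trivial action of a noncompact group on a nonzero algebra is never semiprojective. This leaves open whether every action can be \emph{approximated} by semiprojective ones. Bunke and Duenzinger proved that for countable groups, approximations with equivariantly semiprojective connecting maps always exist \cite[Section~3.1]{BD}. Our second result shows that the connecting maps cannot be traded for algebras.

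\begin{theorem}[cf.\ Theorems~\ref{thm:compact} and~\ref{thm:discrete}]\label{thm:B}
Let $G$ be an infinite group that is either a compact Lie group or a finitely generated discrete group. Then there is a separable $G$-algebra that is not an equivariant inductive limit of equivariantly semiprojective $G$-algebras.
\end{theorem}

In each case the example is the tensor product of the algebra $A$ from Theorem~\ref{thm:A}, with the trivial action, and a commutative $G$-algebra. For single automorphisms and for flows, the commutative factor is not needed.

\begin{corollary}\label{cor:C}
If $G = \Z$ or $G = \R$, then the trivial action of $G$ on $A$ is not an equivariant inductive limit of equivariantly semiprojective $G$-algebras.
\end{corollary}

Among compact Lie groups and finitely generated groups, only the finite groups are left. A positive answer for any one of them would answer Blackadar's original question positively, by Theorem~\ref{thm:PST}. We do not settle the original question; Remark~\ref{rem:gap} explains where our argument needs the symmetry.

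The proofs have two ingredients. The first is that modular theory supplies a symmetry that no approximation can break. Given $n$ contractions in a $\sigma$-finite von Neumann algebra, some modular flow moves them at speed $O(\log n)$, however complicated they are (Theorem~\ref{thm:modular}), and all modular flows agree modulo inner automorphisms. The estimate combines the classical averaging construction of quasi-invariant measures with Araki's observation that comparable states have a bounded relative Hamiltonian \cite{Araki}.

The second ingredient is a \emph{phase}, attached to certain representations of any good enough approximation to $A$, that is blind to inner automorphisms but is rotated by modular ones. It is built from a Kazhdan projection in $A \otimes_{\max} A^{\mathrm{op}}$, a device familiar from the work of Skandalis \cite{Skandalis}. The algebra $A$ itself is generated by a property~(T) group and an isometry implementing an endomorphism of finite index, as in \cite{Hirshberg}.

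In each proof, we twist a representation by a short piece of a modular flow and use semiprojectivity to repair the result. This increases a quantity that is bounded for other reasons. For Theorem~\ref{thm:A}, that quantity is the winding number invariant of Kazhdan \cite{Kazhdan} and Exel--Loring \cite{EL}, and the twist is a finite version of Rieffel's deformation \cite{Rieffel}.

\subsection*{Notation}
Inductive limits are sequential, and connecting maps need not be injective, surjective, or unital. The symbol $\otimes$ between $C^*$-algebras denotes the maximal tensor product, which commutes with inductive limits. A \emph{$G$-algebra} is a $C^*$-algebra with a point-norm continuous action of $G$. If $\alpha$ is an action of $\T$ on $S$, then $x \in S$ has \emph{degree} $k$ if $\alpha_z(x) = z^k x$ for all $z \in \T$, and $S^\T$ is the fixed point algebra. We write $\Ad U$ for the map $a \mapsto UaU^*$ and $e_{ij}$ for matrix units.

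\renewcommand{\thetheorem}{\arabic{theorem}}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\tableofcontents

\section{Semiprojectivity and group actions}\label{sec:sp}

This section fixes the definitions and records the perturbation results we need.

\begin{definition}
Let $G$ be a second countable locally compact group. A separable $G$-algebra $S$ is \emph{equivariantly semiprojective} if it has the lifting property from the first paragraph of the introduction for $G$-algebras, invariant ideals, and equivariant maps.

For discrete $G$, we call $S$ \emph{equivariantly weakly semiprojective} if, for every sequence $(B_n)$ of $G$-algebras, each equivariant $^*$-homomorphism $S \to \prod_n B_n / \bigoplus_n B_n$ has an equivariant lift to $\prod_n B_n$. When $G$ is trivial, we call $S$ \emph{weakly semiprojective}.
\end{definition}

For discrete groups, the first property implies the second: take $J_m = \bigoplus_{n \leq m} B_n$ and fill the missing coordinates of the lift with zero maps. We will use the following restriction theorem.

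\begin{theorem}[{\cite[Section~3]{PST}}]\label{thm:PST}
If $S$ is an equivariantly semiprojective $G$-algebra and $H \leq G$ is a closed subgroup with $G/H$ compact, then $S$ is equivariantly semiprojective as an $H$-algebra.
\end{theorem}

Let $G$ be countable and discrete, and let $(S,\alpha)$ and $(B,\beta)$ be $G$-algebras. Given finite sets $\mathcal G \subseteq S$ and $K \subseteq G$ and $\delta > 0$, call a $^*$-homomorphism $\phi \colon S \to B$ \emph{$(\mathcal G, K, \delta)$-equivariant} if
\[
\|\beta_h(\phi(x)) - \phi(\alpha_h(x))\| \leq \delta, \qquad x \in \mathcal G,\ h \in K.
\]

\begin{lemma}\label{lem:stable}
Suppose $S$ is equivariantly weakly semiprojective. For every finite set $\mathcal F \subseteq S$ and $\eta > 0$, there are a finite set $\mathcal G \subseteq S$ of contractions, a finite set $K \subseteq G$, and $\delta > 0$ with the following property. Every $(\mathcal G, K, \delta)$-equivariant $^*$-homomorphism from $S$ to a $G$-algebra is within $\eta$ on $\mathcal F$ of an equivariant $^*$-homomorphism.
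\end{lemma}

\begin{proof}
Choose increasing finite sets $\mathcal G_n$ with dense union in the unit ball of $S$ and increasing finite sets $K_n$ with union $G$. If the lemma fails, there is a $(\mathcal G_n, K_n, 1/n)$-equivariant counterexample $\phi_n \colon S \to B_n$ for each $n$. The $\phi_n$ induce an equivariant $^*$-homomorphism into $\prod_n B_n / \bigoplus_n B_n$. The components of an equivariant lift contradict the choice of $\phi_n$ for large $n$.
\end{proof}

For finitely generated groups, the correction can be made so that it enlarges supports by only a bounded amount. Fix a finite symmetric generating set of $G$, with word length $|\cdot|$ and metric $d(g,h) = |g^{-1}h|$. For a $C^*$-algebra $M$, let $G$ act on $\ell^\infty(G,M)$ by $\beta_h(f)(g) = f(gh)$. If $\phi \colon S \to \ell^\infty(G,M)$ is a $^*$-homomorphism, write $\phi_g \colon S \to M$ for its component at $g$. Then $\phi$ is equivariant precisely when $\phi_{gh} = \phi_g \alpha_h$ for all $g, h \in G$.

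\begin{lemma}\label{lem:local}
Let $G$ be finitely generated, let $M$ be a $C^*$-algebra, and let $S$, $\mathcal F$, $\eta$, $\mathcal G$, $K$, and $\delta$ be as in Lemma~\ref{lem:stable}. There is an integer $R \geq 0$ with the following property. Suppose $Y \subseteq G$ is nonempty and $\phi \colon S \to \ell^\infty(G,M)$ is a $(\mathcal G, K, \delta)$-equivariant $^*$-homomorphism with $\phi_g = 0$ for $g \notin Y$. Then there is an equivariant $^*$-homomorphism $\rho \colon S \to \ell^\infty(G,M)$ such that
\begin{enumerate}
\item $\|\rho(x) - \phi(x)\| \leq \eta$ for $x \in \mathcal F$, and
\item $\|\rho_g(x)\| \leq \delta$ for $x \in \mathcal G$ and $d(g,Y) > R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(Y_i, \phi_i)_{i \in I}$ be the family of all such pairs. Let $B_0 \subseteq \prod_{i} \ell^\infty(G,M)$ consist of those $(f_i)$ for which there is an $R$, independent of $i$, such that $f_i(g) = 0$ whenever $d(g,Y_i) > R$. The closure $B$ of $B_0$ is a $G$-algebra, and the $\phi_i$ together form a $(\mathcal G, K, \delta)$-equivariant $^*$-homomorphism $S \to B$. Correct this map using Lemma~\ref{lem:stable}. Approximating the finitely many images of elements of $\mathcal G$ to within $\delta$ by elements of $B_0$ produces $R$.
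\end{proof}

We also need to pull homogeneous projections and isometries back to a finite stage of an inductive system.

\begin{lemma}\label{lem:lift}
Let $H$ be a compact abelian group and let $C = \varinjlim C_n$ be an equivariant inductive limit of $H$-algebras. Suppose $p \in C$ is an invariant projection and $w_1, \dots, w_m \in pCp$ are eigenvectors for the action with $w_i^* w_i = p$. Fix $\epsilon > 0$. For all large $n$, there are an invariant projection $P \in C_n$ and eigenvectors $W_i \in P C_n P$, for the same characters, such that $W_i^* W_i = P$ and the images of $P$ and $W_i$ in $C$ are within $\epsilon$ of $p$ and $w_i$.
\end{lemma}

\begin{proof}
Approximate $p$ and the $w_i$ by images of elements $a = a^*$ and $b_i$ of some $C_n$. After averaging against the relevant characters, we may assume that $a$ is invariant and the $b_i$ are eigenvectors. Passing to a later stage makes $a^2 - a$, $b_i - a b_i a$, and $b_i^* b_i - a$ small. Put $P = \chi_{[1/2,\infty)}(a)$ and $c_i = P b_i P$. Since $c_i^* c_i$ is invariant and close to $P$, we may take $W_i = c_i (c_i^* c_i)^{-1/2}$, with the inverse computed in $PC_nP$.
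\end{proof}

An element of $C_n$ whose image in $C$ has norm less than $\epsilon$ already has norm less than $\epsilon$ at some finite stage. So when we apply Lemma~\ref{lem:lift}, we may also arrange that finitely many relations from the limit hold up to any given error.

\section{A uniform estimate for modular flows}\label{sec:modular}

We refer to \cite[Chapter~VIII]{Takesaki} for modular theory. For a faithful normal state $\psi$ on a von Neumann algebra, $\sigma^\psi$ denotes its modular flow. In general, $t \mapsto \sigma^\psi_t(x)$ is not norm continuous. This section shows that $\psi$ can be chosen to make this map Lipschitz for finitely many given elements, with a constant that depends only on their number.

\begin{lemma}\label{lem:log}
Let $h$ and $k$ be positive self-adjoint operators with trivial kernel. If $C \geq 1$ and $h \leq Ck$ and $k \leq Ch$ as quadratic forms, then $\|h^{it} - k^{it}\| \leq |t| \log C$ for all $t \in \R$.
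\end{lemma}

\begin{proof}
For $0 < \epsilon < 1$, let
\[
f_\epsilon(x) = \frac{x + \epsilon}{1 + \epsilon x} = \epsilon^{-1} - (\epsilon^{-1} - \epsilon)(1 + \epsilon x)^{-1}, \qquad x \geq 0.
\]
This function takes values in $[\epsilon, \epsilon^{-1}]$ and satisfies $f_\epsilon(Cx) \leq C f_\epsilon(x)$. It preserves the form order, since resolvents reverse it. Hence $f_\epsilon(h) \leq C f_\epsilon(k)$ and $f_\epsilon(k) \leq C f_\epsilon(h)$. As the logarithm is operator monotone, $\|\log f_\epsilon(h) - \log f_\epsilon(k)\| \leq \log C$, and therefore
\[
\|f_\epsilon(h)^{it} - f_\epsilon(k)^{it}\| \leq |t| \log C.
\]
The two unitaries converge strongly to $h^{it}$ and $k^{it}$ as $\epsilon \to 0$.
\end{proof}

\begin{theorem}\label{thm:modular}
Let $N$ be a von Neumann algebra with a faithful normal state, and let $x_1, \dots, x_n \in N$ be contractions. There is a faithful normal state $\psi$ on $N$ such that
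\[
\|\sigma^\psi_t(x_i) - x_i\| \leq 2|t| \log(16 n), \qquad t \in \R,\ 1 \leq i \leq n.
\]
\end{theorem}

\begin{proof}
Each $x_i$ is a combination of four unitaries with coefficients of modulus $1/2$. List these unitaries and their adjoints as $u_1, \dots, u_{8n}$. Define a map $T$ on normal states by $(T\omega)(a) = \frac{1}{8n} \sum_j \omega(u_j^* a u_j)$. Starting from a faithful normal state $\omega$, put $\psi = \sum_{k \geq 0} 2^{-k-1} T^k \omega$. Then $T\psi \leq 2\psi$. So for every $u$ in the list,
\[
\psi(u^* a u) \leq 16 n\, \psi(a), \qquad a \in N_+.
\]

Let $\Omega$ and $\Delta$ be the cyclic vector and modular operator of $\psi$. For $a \in N$,
\[
\|\Delta^{1/2} u^* a \Omega\|^2 = \psi(u^* a a^* u) \leq 16 n\, \psi(aa^*) = 16 n \|\Delta^{1/2} a \Omega\|^2.
\]
Since $N\Omega$ is a core for $\Delta^{1/2}$, this gives $u \Delta u^* \leq 16 n \Delta$. The same inequality for $u^*$ gives $\Delta \leq 16 n\, u \Delta u^*$. By Lemma~\ref{lem:log},
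\[
\|\sigma_t^\psi(u) - u\| = \|\Delta^{it} - u \Delta^{it} u^*\| \leq |t| \log(16 n).
\]
The result follows by linearity.
\end{proof}

\section{Markers and phases}\label{sec:phase}

We now construct the algebra $A$ and the invariant that detects modular automorphisms. The notation $M$, $\HH$, $A$, $D$, $\kappa$, $p$, and $w$ introduced here is fixed for the rest of the paper.

Let $\Z_2 \subseteq \mathbb Q_2$ be the $2$-adic integers and put $X = \Z_2^3$. Normalize the Haar measure $\mu$ on $\mathbb Q_2^3$ so that $\mu(X) = 1$. Let $\Gamma$ be the group of affine maps
\begin{equation}\label{eq:affine}
y \mapsto 2^k a y + b, \qquad k \in \Z,\ a \in \mathrm{SL}_3(\Z),\ b \in \Z[\tfrac12]^3,
\end{equation}
of $\mathbb Q_2^3$. Its subgroup $\Lambda = \Z^3 \rtimes \mathrm{SL}_3(\Z)$ preserves $X$ and has property~(T) \cite[Example~1.7.4]{BHV}. Let $\nu \in \Gamma$ be multiplication by $2$. The translations by $b \in \{0,1\}^3$ represent the eight left cosets of $\nu \Lambda \nu^{-1} = 2\Z^3 \rtimes \mathrm{SL}_3(\Z)$ in $\Lambda$.

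Let $e$ be the indicator function of $X$ and define
\[
M = e \big( L^\infty(\mathbb Q_2^3) \rtimes \Gamma \big) e.
\]
Write $\lambda_\gamma$ for the canonical unitaries in the crossed product. Let $\varphi$ be the faithful normal state on $M$ given by the canonical expectation onto $L^\infty(X)$ followed by integration against $\mu$. The map $\gamma$ in \eqref{eq:affine} multiplies $\mu$ by $8^{-k}$. So the formula for the modular flow of a dual weight \cite[Section~X.1]{Takesaki} reads
\begin{equation}\label{eq:flow}
\sigma^\varphi_t(e f \lambda_\gamma e) = 8^{-ikt} e f \lambda_\gamma e, \qquad f \in L^\infty(\mathbb Q_2^3).
\end{equation}

Put $u_\gamma = \lambda_\gamma e$ for $\gamma \in \Lambda$, and put $v = \lambda_\nu e$. Then $u$ is a unitary representation of $\Lambda$ in $M$, and $v u_\gamma = u_{\nu\gamma\nu^{-1}} v$. The eight elements $u_b v$ with $b \in \{0,1\}^3$ are isometries with orthogonal ranges. Define
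\[
A = C^*(v,\ u_\gamma : \gamma \in \Lambda) \subseteq M.
\]

Represent $M$ on $\HH = L^2(M,\varphi)$, with cyclic vector $\Omega$, modular operator $\Delta$, and modular conjugation $J$. Write $\bar a = JaJ$, and let $D = JAJ \subseteq M'$. Define
\[
\Delta_s = \Delta^{-is/\log 8}, \qquad s \in \R.
\]
By \eqref{eq:flow}, $\Delta_{2\pi} = 1$. The automorphisms $\Ad \Delta_s$ restrict to a continuous $2\pi$-periodic action $\kappa$ on $D$, with $\kappa_s(\bar u_\gamma) = \bar u_\gamma$ and $\kappa_s(\bar v) = e^{-is} \bar v$.

For $d \geq 1$, let $M_d(M)$ and $D$ act on $\HH_d = \mathbb C^d \otimes \HH$. These actions commute. Hence each $^*$-homomorphism $\rho \colon S \to M_d(M)$ induces a representation
\[
\hat\rho \colon S \otimes D \to B(\HH_d), \qquad \hat\rho(x \otimes b) = \rho(x) b.
\]

\begin{definition}\label{def:marker}
Let $S$ be a $C^*$-algebra. An element $y \in S \otimes D$ has \emph{weight} $k$ if $(\id \otimes \kappa_s)(y) = e^{-iks} y$ for all $s$. A \emph{marker} for $S$ is a pair $(P,W)$ in $S \otimes D$ such that $P$ is a projection of weight $0$, $W$ has weight $1$, $W = PWP$, and $W^*W = P$.

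If $\rho \colon S \to M$ is a $^*$-homomorphism and $\hat\rho(P)$ has rank one, the \emph{phase} of $\rho$ is the scalar $f(\rho) \in \T$ with $\hat\rho(W) = f(\rho) \hat\rho(P)$.
\end{definition}

\begin{proposition}\label{prop:marker}
There is a marker $(p,w)$ for $A$ such that $\hat\iota(p)$ has rank one, where $\iota \colon A \to M$ is the inclusion.
\end{proposition}

\begin{proof}
The elements $U_\gamma = u_\gamma \otimes \bar u_\gamma$ form a unitary representation of $\Lambda$ in $A \otimes D$, and they have weight $0$. By property~(T), the $C^*$-algebra they generate contains a projection $p$ that acts, in every representation, as the projection onto the $\Lambda$-invariant vectors \cite{AW}.

Let $V = v \otimes \bar v$, which has weight $1$, and put $w = \sqrt 8\, pVp$. In any representation, the range of $Vp$ is fixed by $\nu\Lambda\nu^{-1}$. On such vectors, $p$ is given by averaging over cosets. Thus
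\[
pVp = \frac18 \sum_{b \in \{0,1\}^3} U_b V p.
\]
The $U_b V$ are isometries with orthogonal ranges, so $w^*w = p$.

It remains to compute the $\Lambda$-invariant vectors in $\HH$. As $u_\gamma$ is fixed by $\sigma^\varphi$, we have $u_\gamma \bar u_\gamma a \Omega = u_\gamma a u_\gamma^* \Omega$ for $a \in M$. The space $\HH$ is the orthogonal sum, over $\gamma \in \Gamma$, of the closures of $e L^\infty(\mathbb Q_2^3) \lambda_\gamma e \Omega$, and $\Lambda$ permutes these summands by conjugation. So an invariant vector is supported on elements $\gamma$ that commute with a finite index subgroup of $\Lambda$.

The linear part of such a $\gamma$ fixes a finite index subgroup of $\Z^3$, so it is trivial. Its translation part is then fixed by a finite index subgroup of $\mathrm{SL}_3(\Z)$, so it is zero. An invariant vector therefore lies in $L^2(X)$, and it is constant because $\Z^3$ is dense in $X$. Hence $\hat\iota(p)$ is the projection onto $\mathbb C \Omega$.
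\end{proof}

The next definition records the only feature of a modular automorphism that a marker can see.

\begin{definition}
A unitary $U$ on $\HH_d$ has \emph{angle} $s \in \R$ if $\Ad U$ restricts to an automorphism of $M_d(M)$ and to $\kappa_s$ on $D$. We then also say that this automorphism of $M_d(M)$ has angle $s$.
\end{definition}

Angles add under composition. Theorem~\ref{thm:modular} provides automorphisms of small angle that barely move a given finite set.

\begin{proposition}\label{prop:flow}
Given contractions $x_1, \dots, x_n \in M_d(M)$, there is a strongly continuous unitary group $(U_s)_{s \in \R}$ on $\HH_d$ such that $U_s$ has angle $s$, $U_{2\pi} \in M_d(M)$, and
\[
\|U_s x_i U_s^* - x_i\| \leq |s| \log(16n), \qquad s \in \R,\ 1 \leq i \leq n.
\]
\end{proposition}

\begin{proof}
Let $\psi$ be the state on $M_d(M)$ given by Theorem~\ref{thm:modular}, and let $\varphi_d = \mathrm{tr} \otimes \varphi$. By Connes' cocycle theorem \cite[Theorem~VIII.3.3]{Takesaki}, there is a strongly continuous family of unitaries $c_t \in M_d(M)$ with $c_{t+t'} = c_t \sigma_t^{\varphi_d}(c_{t'})$ and $\sigma^\psi_t = \Ad c_t \circ \sigma_t^{\varphi_d}$. Put $U_s = c_{-s/\log 8} (1 \otimes \Delta_s)$. This is a unitary group implementing $\sigma^\psi_{-s/\log 8}$. It implements $\kappa_s$ on $D$ because $c_t$ commutes with $D$, and $U_{2\pi} \in M_d(M)$ because $\Delta_{2\pi} = 1$. The estimate holds since $\log 8 > 2$.
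\end{proof}

\begin{lemma}\label{lem:phase}
Let $S$ be a $C^*$-algebra with a marker $(P,W)$, and let $\rho$ and $\rho'$ denote $^*$-homomorphisms $S \to M_d(M)$.
\begin{enumerate}
\item\label{ph1} If $U$ has angle $s$, $\theta = \Ad U$, and $y \in S \otimes D$ has weight $k$, then
\[
\widehat{\theta\rho}(y) = e^{iks} U \hat\rho(y) U^*.
\]
In particular, if $\rho$ has a phase, then $f(\theta\rho) = e^{is} f(\rho)$.
\item\label{ph2} For $y \in S \otimes D$ and $\epsilon > 0$, there are a finite set $\mathcal F \subseteq S$ and $\eta > 0$, independent of $d$, such that $\|\hat\rho(y) - \hat\rho'(y)\| \leq \epsilon$ whenever $\rho$ and $\rho'$ are within $\eta$ on $\mathcal F$.
\item\label{ph3} If $\rho$ has a phase and $\hat\rho'$ is within $\epsilon < 1$ of $\hat\rho$ on $P$ and $W$, then $\rho'$ has a phase, and $|f(\rho) - f(\rho')| \leq 2\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
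For (\ref{ph1}), note that $\widehat{\theta\rho}(x \otimes b) = U \rho(x) U^* b = U \rho(x) \kappa_{-s}(b) U^*$. For (\ref{ph2}), approximate $y$ by a finite sum of elementary tensors. For (\ref{ph3}), projections at distance less than $1$ have the same rank, and
\[
\big(f(\rho) - f(\rho')\big) \hat\rho(P) = \hat\rho(W) - \hat\rho'(W) + f(\rho') \big( \hat\rho'(P) - \hat\rho(P) \big). \qedhere
\]
\end{proof}

\section{Circle actions}\label{sec:circle}

This section proves Theorem~\ref{thm:A}. We first recall the invariant of \cite{Kazhdan, EL}.

Let $y$ and $z$ be $r \times r$ matrices such that $(1-t)zy + tyz$ is invertible for all $t \in [0,1]$. The determinants of these matrices form a loop in $\mathbb C \setminus \{0\}$, whose winding number we denote by $\wind(y,z)$. This integer is a locally constant function of such pairs and is invariant under simultaneous conjugation.

\begin{lemma}\label{lem:wind}
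Let $y$ and $z$ be $r \times r$ unitaries with $\|yz - zy\| \leq 1/2$.
\begin{enumerate}
\item\label{w1} We have $|\wind(y,z)| \leq r/2$.
\item\label{w2} If $\|y' - y\| \leq 1/10$ and $\|z' - z\| \leq 1/10$, then $\wind(y',z') = \wind(y,z)$.
\item\label{w3} If $q \geq 7$ and $\mathsf s$ and $\mathsf c$ are $q \times q$ unitaries with $\mathsf s \mathsf c \mathsf s^* \mathsf c^* = e^{2\pi i/q}$, then
\[
\wind(\mathsf s \otimes y, \mathsf c \otimes z) = q \wind(y,z) + r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(1-t)zy + tyz = \big( (1-t) + t\, yzy^*z^* \big) zy$. So $2\pi \wind(y,z)$ is the sum of the principal arguments of the eigenvalues of $yzy^*z^*$, and these arguments lie in $[-1,1]$. This gives (\ref{w1}). In (\ref{w3}), each eigenvalue is repeated $q$ times and its argument increases by $2\pi/q < 1$. For (\ref{w2}), move linearly from $(y,z)$ to $(y',z')$. All matrices in the definition of the winding number stay within $\frac12 + \frac{21}{100}$ of the unitary $zy$.
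\end{proof}

The mechanism of the proof is easiest to see for $C(\T^2)$ with both of its rotations, so we describe that case first. Suppose a semiprojective algebra $S$ approximates $C(\T^2)$ and carries both rotations. Twist a matrix representation of $S$ by the clock and shift unitaries of a large order $q$, as in Voiculescu's example \cite{Voiculescu}, using the two gradings of $S$. The result is an approximate representation whose error is small \emph{uniformly in the representation we started with}. It can therefore be corrected, with $q$ depending only on $S$. By Lemma~\ref{lem:wind}(\ref{w3}), the normalized winding number of the two generators goes up by $1/q$. This cannot go on forever.

In Theorem~\ref{thm:A}, only one circle acts on $S$. The second one will act on the target, as a modular flow chosen afresh for each representation. Proposition~\ref{prop:flow} makes the error uniform. The marker provides a finite dimensional space, and a unitary on it that every one of these flows rotates.

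\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $A \otimes C(\T)$ is an equivariant inductive limit of $\T$-algebras $S_n$ that are weakly semiprojective as $C^*$-algebras. Let $\mathbf z \in C(\T)$ be the identity function, which has degree $1$. The two circles act on $S_n \otimes D$, giving notions of degree and weight. Apply Lemma~\ref{lem:lift}, with $H = \T^2$, to the projection $p \otimes 1$ and the commuting elements $w \otimes 1$ and $p \otimes \mathbf z$ of $A \otimes D \otimes C(\T)$. We obtain $S = S_n$, a marker $(P,W)$ for $S$ of degree $0$, and $Z \in P(S \otimes D)P$ of degree $1$ and weight $0$ such that
\begin{equation}\label{eq:ZW}
Z^*Z = P \qquad \text{and} \qquad \|ZW - WZ\| \leq 1/4.
\end{equation}
We may assume that the image of $P$ is within $1/2$ of $p \otimes 1$.

Call a $^*$-homomorphism $\rho \colon S \to M_d(M)$, for any $d$, \emph{finite} if $\hat\rho(P)$ has finite nonzero rank. Such maps exist by Proposition~\ref{prop:marker}: compose $S \to A \otimes C(\T)$ with evaluation at $1$. If $\rho$ is finite, then $\hat\rho(Z)$ and $\hat\rho(W)$ are unitaries on the range of $\hat\rho(P)$, and we put
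\[
\omega(\rho) = \frac{\wind(\hat\rho(Z), \hat\rho(W))}{\rank \hat\rho(P)}.
\]
By Lemma~\ref{lem:wind}(\ref{w1}), the supremum $\omega_*$ of these numbers is finite. For each integer $q \geq 2$, choose a finite $\rho_q \colon S \to M_{d_q}(M)$ with
\begin{equation}\label{eq:near-sup}
\omega(\rho_q) > \omega_* - 1/q.
\end{equation}
Write $P_q$, $W_q$, and $Z_q$ for the images of $P$, $W$, and $Z$ under $\hat\rho_q$, and let $r_q = \rank P_q$. We will construct finite maps $\rho_q'$ with $\omega(\rho'_q) = \omega(\rho_q) + 1/q$ for large $q$, which is a contradiction. Below, $o(1)$ denotes a term whose norm tends to $0$ as $q \to \infty$.

Let $(x_i)$ be a dense sequence in the unit ball of $S$. Apply Proposition~\ref{prop:flow} to $\rho_q(x_1), \dots, \rho_q(x_q)$ to obtain a unitary group $(U_{q,s})_{s \in \R}$. Since $q^{-1} \log(16q) \to 0$,
\begin{equation}\label{eq:small}
\sup_{0 \leq s \leq 2\pi/q} \|U_{q,s} \rho_q(x) U_{q,s}^* - \rho_q(x)\| \to 0, \qquad x \in S.
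\end{equation}
Put $U_q = U_{q, 2\pi/q}$, so that $U_q^q \in M_{d_q}(M)$. Define a $^*$-homomorphism $\pi_q$ from $S$ to $B_q = M_q \otimes M_{d_q}(M)$ and a unitary $V_q \in B_q$ by
\[
\pi_q(x) = \sum_{j=0}^{q-1} e_{jj} \otimes U_q^j \rho_q(x) U_q^{-j}, \qquad
V_q = \sum_{j=0}^{q-2} e_{j,j+1} \otimes 1 + e_{q-1,0} \otimes U_q^q.
\]
Conjugation by $V_q$ replaces $U_q^j$ by $U_q^{j+1}$ in each diagonal entry of $\pi_q(x)$. So \eqref{eq:small} gives $V_q \pi_q(x) V_q^* = \pi_q(x) + o(1)$.

In $\prod_q B_q / \bigoplus_q B_q$, we therefore have a $^*$-homomorphic image of $S$ and a unitary commuting with it. These define a $^*$-homomorphism on $S \otimes C(\T)$. Compose it with the map
\begin{equation}\label{eq:loop}
S \to S \otimes C(\T)
\end{equation}
given by the action, which sends an element $x$ of degree $k$ to $x \otimes \mathbf z^k$. By weak semiprojectivity, the composite lifts to $^*$-homomorphisms $\rho_q' \colon S \to B_q$. They satisfy $\rho'_q(x) = \pi_q(x) V_q^k + o(1)$ for all $x$ of degree $k$.

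An element of $S \otimes D$ of degree $k$ is a limit of sums of tensors $x \otimes b$ with $x$ of degree $k$, and $V_q$ commutes with $D$. Hence
\begin{equation}\label{eq:hat}
\hat\rho'_q(y) = \hat\pi_q(y) V_q^k + o(1) \qquad \text{for $y \in S \otimes D$ of degree $k$.}
\end{equation}
Let $T_q = \sum_j e_{jj} \otimes U_q^j$, and define $q \times q$ unitaries
\[
\mathsf s = \sum_{j \in \Z/q\Z} e_{j,j+1} \qquad \text{and} \qquad \mathsf c = \sum_{j=0}^{q-1} e^{2\pi i j/q} e_{jj}.
\]
Then $\mathsf s \mathsf c \mathsf s^* \mathsf c^* = e^{2\pi i/q}$ and $T_q^* V_q T_q = \mathsf s \otimes U_q$. As $U_q^j$ has angle $2\pi j/q$, Lemma~\ref{lem:phase}(\ref{ph1}) and \eqref{eq:hat} give
\begin{equation}\label{eq:three}
\begin{aligned}
T_q^* \hat\rho'_q(P) T_q &= 1 \otimes P_q + o(1), \\
T_q^* \hat\rho'_q(W) T_q &= \mathsf c \otimes W_q + o(1), \\
T_q^* \hat\rho'_q(Z) T_q &= \mathsf s \otimes Z_q U_q + o(1).
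\end{aligned}
\end{equation}
In particular, for large $q$ the map $\rho'_q$ is finite, and $\hat\rho_q'(P)$ has rank $q r_q$.

It remains to remove the factor $U_q$ from the last line. By \eqref{eq:small} and parts (\ref{ph1}) and (\ref{ph2}) of Lemma~\ref{lem:phase},
\[
U_{q,s} P_q U_{q,s}^* = P_q + o(1) \qquad \text{and} \qquad e^{is} U_{q,s} W_q U_{q,s}^* = W_q + o(1),
\]
uniformly for $0 \leq s \leq 2\pi/q$. For large $q$, the compression $P_q U_{q,s} P_q$ is therefore invertible on the range of $P_q$. Let $u_{q,s}$ be the unitary in its polar decomposition. Since $P_q$ has finite rank, $s \mapsto u_{q,s}$ is a norm continuous path starting at $P_q$. Uniformly in $s$,
\[
u_{q,s} = P_q U_{q,s} + o(1) \qquad \text{and} \qquad u_{q,s} W_q = W_q u_{q,s} + o(1).
\]
By \eqref{eq:ZW}, the pairs
\begin{equation}\label{eq:path}
(\mathsf s \otimes Z_q u_{q,s},\ \mathsf c \otimes W_q), \qquad 0 \leq s \leq 2\pi/q,
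\end{equation}
form a path of pairs of unitaries whose commutators have norm at most $\frac14 + o(1)$. So for large $q$, they all have the same winding number.

Choose a unitary of the form $1 + o(1)$ conjugating $T_q^* \hat\rho'_q(P) T_q$ to $1 \otimes P_q$. By \eqref{eq:three}, the pair $(\hat\rho'_q(Z), \hat\rho_q'(W))$ is then unitarily equivalent to a pair within $o(1)$ of the endpoint $s = 2\pi/q$ of \eqref{eq:path}. For large $q$, Lemma~\ref{lem:wind}(\ref{w2}) and (\ref{w3}) now yield
\[
\wind(\hat\rho'_q(Z), \hat\rho'_q(W)) = \wind(\mathsf s \otimes Z_q, \mathsf c \otimes W_q) = q \wind(Z_q, W_q) + r_q.
\]
Dividing by $q r_q$ and using \eqref{eq:near-sup}, we get $\omega(\rho'_q) = \omega(\rho_q) + 1/q > \omega_*$, a contradiction.
\end{proof}

\begin{remark}\label{rem:gap}
The action on $S$ is needed for the map \eqref{eq:loop}. In a system of semiprojective algebras without actions, the rotation of the limit only lifts to maps $S_n \to S_{n'} \otimes C(\T)$ with $n' \geq n$. The twist then turns representations of $S_{n'}$ into representations of $S_n$, and the comparison with the supremum $\omega_*$ is lost. We do not know if $A \otimes C(\T)$ is an inductive limit of semiprojective $C^*$-algebras when the action is ignored.
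\end{remark}

\section{Compact Lie groups}\label{sec:compact}

For a group such as $\mathrm{SU}(2)$, there is no unitary of degree $1$ in $C(G)$, so the winding number is not available. When the corrections can be made equivariantly, the phase is enough.

\begin{theorem}\label{thm:compact}
Let $G$ be a compact Lie group of positive dimension, acting on $C(G)$ by right translation and trivially on $A$. Then $A \otimes C(G)$ is not an equivariant inductive limit of equivariantly semiprojective $G$-algebras.
\end{theorem}

\begin{proof}
Fix a circle subgroup $\T \leq G$. By Theorem~\ref{thm:PST}, it suffices to derive a contradiction from the assumption that $A \otimes C(G)$ is an equivariant inductive limit of equivariantly semiprojective $\T$-algebras $S_n$.

Since $\T$ acts freely on $G$, each point of $G$ admits a function of degree $1$ that does not vanish there: extend one from the orbit and average. By compactness, there are $m \geq 1$ functions of degree $1$ whose squared moduli sum to $1$. Put $\epsilon = 1/(8\sqrt m)$. Approximate these functions by elements of degree $1$ at a finite stage, and apply Lemma~\ref{lem:lift} to $(p,w)$ and the system $S_n^\T \otimes D$. We obtain $S = S_n$, a marker $(P,W)$ for $S^\T$, and elements $z_1, \dots, z_m \in S$ of degree $1$ such that, in $S \otimes D$,
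\begin{equation}\label{eq:zi}
\|[z_i, P]\| \leq \epsilon, \qquad \|[z_i, W]\| \leq \epsilon, \qquad \Big\| \sum_i z_i^* z_i P - P \Big\| \leq \epsilon.
\end{equation}
We may assume that the image of $P$ is within $1/2$ of $p \otimes 1$.

For an automorphism $\theta$ of $M$, let $M \rtimes_\theta \Z$ be the $C^*$-crossed product, with canonical unitary $\mathsf u_\theta$ and the dual action for which $\mathsf u_\theta$ has degree $1$. An equivariant $^*$-homomorphism $\rho \colon S \to M \rtimes_\theta \Z$ restricts to a map $\rho^0 \colon S^\T \to M$. Call $s \in [0,\pi]$ \emph{attained} if there are an automorphism $\theta$ of angle $s$ and such a $\rho$ for which $\rho^0$ has a phase. The angle $0$ is attained: take $\theta = \id$ and let $\rho$ be the composite $S \to A \otimes C(G) \to M \otimes C(\T)$.

We claim that every attained angle $s$ is at most $1$. Represent $M \rtimes_\theta \Z$ on $\bigoplus_{j \in \Z} \HH$, with $a \in M$ acting as $\bigoplus_j \theta^j(a)$ and $\mathsf u_\theta$ as $\sum_j e_{j,j+1}$. This commutes with the diagonal action of $D$, so we get a representation $\hat\rho$ of $S \otimes D$. By Lemma~\ref{lem:phase}(\ref{ph1}), on the $j$th summand $\hat\rho(P)$ has rank one and $\hat\rho(W) = e^{ijs} f \hat\rho(P)$, where $f = f(\rho^0)$.

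Let $\xi$ be a unit vector in the range of $\hat\rho(P)$ in the summand $j = 1$. By \eqref{eq:zi}, some $\zeta = \rho(z_i)\xi$ has norm at least $1/(2\sqrt m)$. The vector $\zeta$ lies in the summand $j = 0$, so $\hat\rho(W)\zeta = f \hat\rho(P)\zeta$. Using \eqref{eq:zi} again,
\[
\|\hat\rho(W)\zeta - f\zeta\| \leq \epsilon \qquad \text{and} \qquad \|\hat\rho(W)\zeta - e^{is} f \z\| \leq \epsilon.
\]
Thus $|e^{is} - 1| \leq 4 \epsilon \sqrt m = 1/2$, proving the claim.

Let $s_*$ be the supremum of the attained angles. For $q \geq 1$, choose a pair $(\theta_q, \rho_q)$ attaining an angle $s_q > s_* - 1/q$. For $x \in S$ of degree $k$, write $\rho_q(x) = a_q(x) \mathsf u_{\theta_q}^k$ with $a_q(x) \in M$. Let $(x_i)$ be a sequence of homogeneous contractions that is dense in the unit ball of each spectral subspace. Apply Proposition~\ref{prop:flow} to the at most $3q^2$ elements $\theta_q^j(a_q(x_i))$ with $i \leq q$ and $|j| \leq q$. This gives an automorphism $\vartheta_q$ of angle $1/q$ that moves each of them by at most $q^{-1} \log(48 q^2)$.

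The automorphism $\tau_q = \vartheta_q \theta_q$ has angle $s_q + 1/q$. Induction on $|k|$ shows that
\begin{equation}\label{eq:powers}
\|\tau_q^k(a_q(x)) - \theta_q^k(a_q(x))\| \to 0
\end{equation}
for every $k \in \Z$ and every homogeneous $x \in S$.

Let $B_q = M \rtimes_{\tau_q} \Z$, and let $C \subseteq \prod_q B_q$ be the subalgebra of elements on which $\T$ acts continuously. For $x$ of degree $k$, let $\Pi(x)$ be the class of $(a_q(x) \mathsf u_{\tau_q}^k)_q$ in $C / \bigoplus_q B_q$. If $x$ has degree $k$ and $y$ is homogeneous, then
\[
a_q(xy) = a_q(x) \theta_q^k(a_q(y)) \qquad \text{and} \qquad a_q(x^*) = \theta_q^{-k}(a_q(x))^*.
\]
So \eqref{eq:powers} shows that $\Pi$ defines an equivariant $^*$-homomorphism on the linear span of the homogeneous elements.

The closure of the graph of $\Pi$ is a $\T$-algebra whose fixed point algebra is the graph of $\Pi|_{S^\T}$. Its projection onto $S$ is injective on fixed points, and hence injective. Therefore, $\Pi$ extends to an equivariant $^*$-homomorphism on $S$.

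By equivariant semiprojectivity, $\Pi$ lifts to equivariant $^*$-homomorphisms $\rho'_q \colon S \to B_q$ for large $q$. For $x \in S^\T$, we have $\|\rho'_q(x) - \rho_q^0(x)\| \to 0$. By Lemma~\ref{lem:phase}(\ref{ph2}) and (\ref{ph3}), the restriction of $\rho'_q$ to $S^\T$ has a phase for large $q$. Then $s_q + 1/q > s_*$ is attained, a contradiction.
\end{proof}

\section{Finitely generated groups}\label{sec:discrete}

Let $G$ be an infinite group with a finite symmetric generating set $\Sigma$, and keep the conventions preceding Lemma~\ref{lem:local}. By K\"onig's lemma, $G$ contains a bi-infinite geodesic, that is, a sequence $(g_n)_{n \in \Z}$ with $d(g_m, g_n) = |m-n|$. Let $L = \{g_n : n \in \Z\}$, and let $B_L \subseteq \ell^\infty(G)$ be the separable $G$-algebra generated by the translates of the indicator function $1_L$.

\begin{theorem}\label{thm:discrete}
With the trivial action on $A$, the $G$-algebra $B_L \otimes A$ is not an equivariant inductive limit of equivariantly weakly semiprojective $G$-algebras.
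\end{theorem}

This completes the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}]
Theorem~\ref{thm:B} is the combination of Theorems~\ref{thm:compact} and~\ref{thm:discrete}. For $G = \Z$, we may take $L = \Z$, so that $B_L = \mathbb C$. This proves Corollary~\ref{cor:C} for $\Z$. The case of $\R$ follows by restricting to $\Z$ and using Theorem~\ref{thm:PST}.
\end{proof}

The idea behind Theorem~\ref{thm:discrete} is as follows. A representation in $\ell^\infty(G,M)$ assigns a phase to each point of $L$, and the relations force neighboring phases to be close. We twist the representation so that the phase turns faster along $L$. The subsequent correction changes each phase by a bounded amount, so it cannot undo the change in average speed. It can, however, spread the representation a little farther from $L$. After $k$ steps, each modular flow must accommodate exponentially many elements, so the next twist can only have size about $1/k$. Here the logarithm in Theorem~\ref{thm:modular} is essential, as it leaves us with a divergent series.

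\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Suppose $B_L \otimes A$ is such a limit. For $h \in \Sigma$, let $e_h = 1_L \beta_h(1_L)$. Apply Lemma~\ref{lem:lift}, for the action $\id \otimes \kappa$, to the marker $(1_L \otimes p, 1_L \otimes w)$ and to the projections $e_h \otimes p$. We obtain an equivariantly weakly semiprojective $G$-algebra $(S,\alpha)$ from the system, a marker $(P,W)$ for $S$, and projections $Q_h \in S \otimes D$ of weight $0$ such that, for $h \in \Sigma$, each of
\begin{equation}\label{eq:Q}
PQ_h - Q_h, \qquad \alpha_h(P) Q_h - Q_h, \qquad (W - \alpha_h(W)) Q_h
\end{equation}
has norm at most $1/10$. Here $\alpha_h$ stands for $\alpha_h \otimes \id$. We may assume that the images of $P$ and $Q_h$ are within $1/2$ of $1_L \otimes p$ and $e_h \otimes p$.

Put $h_n = g_n^{-1} g_{n+1} \in \Sigma$. Call a $^*$-homomorphism $\rho \colon S \to \ell^\infty(G,M)$ \emph{marked} if, for every $n$, the projection $\hat\rho_{g_n}(P)$ has rank one and $\hat\rho_{g_n}(Q_{h_n}) \neq 0$. In that case, write $f_n(\rho)$ for the phase of $\rho_{g_n}$.

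Suppose $\rho$ is marked and equivariant, so that $\rho_{g_{n+1}} = \rho_{g_n} \alpha_{h_n}$. Apply the images under $\hat\rho_{g_n}$ of the three elements in \eqref{eq:Q}, with $h = h_n$, to a unit vector in the range of $\hat\rho_{g_n}(Q_{h_n})$. This gives $|f_{n+1}(\rho) - f_n(\rho)| \leq 3/10$. Hence $f_{n+1}(\rho) = e^{i a_n(\rho)} f_n(\rho)$ for a unique $a_n(\rho) \in [-\frac12, \frac12]$. Define
\begin{equation}\label{eq:slope}
\slope(\rho) = \limsup_{N \to \infty} \frac1N \sum_{n=0}^{N-1} a_n(\rho) \in [-\tfrac12, \tfrac12].
\end{equation}

Use Lemma~\ref{lem:phase}(\ref{ph2}) to choose $\mathcal F$ and $\eta$ that work for $P$, $W$, and all the $Q_h$ with tolerance $1/10$. Let $\mathcal G$, $K$, $\delta$, and $R$ be given by Lemmas~\ref{lem:stable} and~\ref{lem:local}. Fix an integer $r \geq 1$ with $|h| \leq r$ for all $h \in K$. For an integer $m \geq 1$, say that $\rho$ has \emph{radius} $m$ if $\|\rho_g(x)\| \leq \delta$ whenever $x \in \mathcal G$ and $d(g,L) > m$.

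The composite $S \to B_L \otimes A \subseteq \ell^\infty(G,M)$ is equivariant, and it is marked by Proposition~\ref{prop:marker}. It has some radius $m_0$, since elements of $B_L \otimes A$ tend to $0$ as $d(g,L) \to \infty$. We will prove the following.

\smallskip
\noindent\emph{Claim.} There is $c > 0$ such that, for every equivariant marked $\rho$ of radius $m$, there is an equivariant marked $\rho'$ of radius $m + r + R$ with $\slope(\rho') = \slope(\rho) + c/m$.
\smallskip

Since $\sum_{k \geq 0} c/(m_0 + k(r+R)) = \infty$, iterating the claim contradicts \eqref{eq:slope}.

To prove the claim, define $\ell \colon G \to \Z$ by
\[
\ell(g) = \min_{n \in \Z} \big( n + 2 d(g,g_n) \big).
\]
The minimum exists because $(g_n)$ is a geodesic. The function $\ell$ is $2$-Lipschitz, and $\ell(g_n) = n$. Given $\rho$ of radius $m$, put $Y = \{ g \in G : d(g,L) \leq m + r\}$, and for $j \in \Z$, put
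\[
X_j = \{ \rho_g(x) : x \in \mathcal G,\ g \in Y,\ |\ell(g) - j| \leq 2r \} \subseteq M.
\]
If $g$ is as in this definition, choose $n$ with $d(g,g_n) \leq m + r$. Then $|\ell(g) - n| \leq 2m + 2r$, so $|n - j| \leq 2m + 4r$, and hence $d(g,g_j) \leq 3m + 5r$. It follows that
\[
|X_j| \leq |\mathcal G| (|\Sigma| + 1)^{3m + 5r}.
\]
So there is a constant $C > 0$, independent of $\rho$, $m$, and $j$, with $16 |X_j| \leq e^{Cm}$.

Set $c = \min\{1, \delta/(2rC)\}$ and $t = c/m$. By Proposition~\ref{prop:flow}, there are automorphisms $\vartheta_j$ of $M$ of angle $t$ with
\[
\|\vartheta_j(a) - a\| \leq \frac{\delta}{2r}, \qquad a \in X_j.
\]
Define automorphisms $\Theta_j$, for $j \in \Z$, by $\Theta_0 = \id$ and $\Theta_{j+1} = \Theta_j \vartheta_j$. Then $\Theta_j$ has angle $jt$, and
\begin{equation}\label{eq:Theta}
\|\Theta_{j+1}(a) - \Theta_j(a)\| \leq \frac{\delta}{2r}, \qquad a \in X_j.
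\end{equation}
Define a $^*$-homomorphism $\phi \colon S \to \ell^\infty(G,M)$ by
\[
\phi_g =
\begin{cases}
\Theta_{\ell(g)} \rho_g & g \in Y, \\
0 & g \notin Y.
\end{cases}
\]

We check that $\phi$ is $(\mathcal G, K, \delta)$-equivariant. Fix $x \in \mathcal G$, $h \in K$, and $g \in G$, and let $a = \rho_{gh}(x) = \rho_g(\alpha_h(x))$. We must show that $\|\phi_{gh}(x) - \phi_g(\alpha_h(x))\| \leq \delta$.
\begin{itemize}
\item If neither $g$ nor $gh$ is in $Y$, both terms vanish.
\item If exactly one of them is in $Y$, the difference has norm $\|a\|$. In this case $d(gh, L) > m$, so $\|a\| \leq \delta$.
\item If both are in $Y$, the difference is $\Theta_{\ell(gh)}(a) - \Theta_{\ell(g)}(a)$. We have $|\ell(gh) - \ell(g)| \leq 2r$, and $a \in X_j$ for every $j$ between $\ell(g)$ and $\ell(gh)$. The bound follows by summing \eqref{eq:Theta}.
\end{itemize}

Lemma~\ref{lem:local} now provides an equivariant $^*$-homomorphism $\rho'$ of radius $m + r + R$ that is within $\eta$ of $\phi$ on $\mathcal F$. By Lemma~\ref{lem:phase}(\ref{ph1}), $\phi$ is marked and $f_n(\phi) = e^{int} f_n(\rho)$. By the choice of $\mathcal F$ and $\eta$ and Lemma~\ref{lem:phase}(\ref{ph3}), $\rho'$ is marked as well, and $|f_n(\rho') - f_n(\phi)| \leq 1/5$. So we may write
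\[
f_n(\rho') = e^{i(nt + b_n)} f_n(\rho), \qquad |b_n| \leq 1/2.
\]
Consequently, the number
\[
a_n(\rho') - a_n(\rho) - t - b_{n+1} + b_n
\]
is an integer multiple of $2\pi$. Its absolute value is at most $3$, so it is zero. Summing over $n$ gives
\[
\sum_{n=0}^{N-1} a_n(\rho') = \sum_{n=0}^{N-1} a_n(\rho) + Nt + b_N - b_0.
\]
Dividing by $N$ shows that $\slope(\rho') = \slope(\rho) + t$. This proves the claim and the theorem.
\end{proof}

\end{document}
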